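# Dropout ensemble MCMC for high dimensional sampling problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Differential evolution MCMC builds its proposals from differences of ensemble members, so it needs neither derivatives nor the scales of the parameters. Its members cannot leave their initial affine hull, however, so the ensemble must be larger than the dimension $d$. The DREAM algorithm avoids this by masking the differences at random, but no convergence rate has been known for such samplers. We carry the dropout idea of Liu, Reich and Tong from inversion to sampling, and prove that five members suffice in every dimension. For a smooth target with a Poincaré inequality, the sampler mixes from a warm start in $\tilde O(\kappa^2d)$ density evaluations, where $\kappa$ is the condition number in the best scaling of the coordinates. We show that no choice of step size improves this order. Masks that keep a single coordinate reduce the cost to $\tilde O(\kappa d)$ and require no tuning.

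## 1. Introduction

The Bayesian treatment of an inverse problem asks for samples from a density

$$\pi(x)\propto e^{-f(x)},\qquad x\in\mathbb R^d,\tag{1.1}$$

where $f$ is the regularized data misfit. When $f$ involves a black-box model, only its values are available. The natural scales of the $d$ parameters are usually unknown as well.

Ensemble Markov chain Monte Carlo (MCMC) is designed for this situation [7, 8, 18]. It evolves $J$ points and moves each one along a direction formed from the others. The price is a subspace property: the affine hull of the ensemble never changes, so the chain cannot converge if $J\le d$.

A widely used remedy is the crossover step of the DREAM algorithm [19, 20], which sets a random set of coordinates of each direction to zero. Its convergence theory is qualitative, and rests on a tiny additive Gaussian noise rather than on the crossover. This leaves a basic question open. *Does an ensemble of bounded size, moving only along masked differences, mix in polynomial time, and at what rate?*

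For optimization, Liu, Reich and Tong [12] answered the analogous question with dropout ensemble Kalman inversion (DEKI). Their key observation is that masking the ensemble deviations turns a low-rank covariance into one whose average has full rank. Two obstacles arise when this is applied to sampling. First, the proposal is a singular measure, and a rate for a Metropolis chain does not follow from the proposal covariance alone. Second, DEKI keeps the diagonal of the covariance under control by evolving the deviations without dropout. An exact sampler has no such freedom. Even at equilibrium for a standard Gaussian target, the smallest coordinate variance of $J-1$ members is of order $d^{-2/(J-2)}$.

In this paper, we overcome both obstacles. For any fixed $J\ge5$, we prove mixing from a warm start in $\tilde O(\kappa^2d)$ steps, without additive noise and without convexity of $f$. The result covers plain dropout and the DREAM proposal.

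Moreover, we prove a matching lower bound for every step size rule, which determines the worst-case cost at a fixed dropout rate. We also show that single-coordinate masks save a factor $\kappa$, up to logarithms.

Section 2 introduces the scheme and discusses earlier work. Section 3 contains the upper and lower bounds. Longer proofs and auxiliary results are in the appendices.

### 1.1. Notations

We write $x(s)$ for the coordinates of $x$, and $e_s$ for the standard basis. Entrywise products and quotients are $x\circ y$ and $x/y$. The symbol $|\cdot|$ is the Euclidean or Frobenius norm.

An ensemble is $X=(x_1,\dots,x_J)$, its members other than $x_j$ are $x_{-j}$, and its target is $\Pi=\pi^{\otimes J}$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\pi)$ or $L^2(\Pi)$, according to the domain. We put $\partial_U=U\cdot\nabla$ and denote the adjoint of the gradient in $L^2(\pi)$ by

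$$\nabla^*V=-\operatorname{div}V+V\cdot\nabla f .$$

A subscript $j$ on an operator means that it acts on $x_j$.

Unless stated otherwise, constants $C$ depend only on the parameters $\lambda$ and $b$ of Section 2.2. The notation $\tilde O$ hides logarithms of $d$, $\kappa$, the inverse accuracy and the warmness of the start.

## 2. Dropout ensemble sampling scheme

We first recall the unmasked sampler, then define its dropout versions, and finally compare them with related methods.

### 2.1. Review: ensemble MCMC and subspace property

Differential evolution MCMC [18] selects distinct indices $j,k,l$ and proposes

$$x_j'=x_j+\gamma\tau,\qquad \tau=x_k-x_l .\tag{2.1}$$

The increment is symmetric and does not depend on $x_j$, so the Metropolis rule preserves $\Pi$. Every such move also preserves the affine hull of the ensemble.

Adding Gaussian noise to (2.1) restores irreducibility. If $J\le d$, however, the hull then moves only through this noise, whose scale the user must supply.

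### 2.2. Dropout proposals

Let the mask $\rho$ have independent Bernoulli$(\lambda)$ entries. Since $\mathbb E\rho(s)\rho(t)$ equals $\lambda$ for $s=t$ and $\lambda^2$ otherwise,

$$\bar C:=\mathbb E_\rho\big[(\rho\circ\tau)(\rho\circ\tau)^{\mathsf T}\big]=\lambda(1-\lambda)\operatorname{diag}(\tau\circ\tau)+\lambda^2\tau\tau^{\mathsf T}.\tag{2.2}$$

This is the identity behind DEKI [12]. We study three increments $Z$.

- **(P1) Plain dropout.** $Z=\gamma\xi\,\rho\circ\tau$, where $\xi\sim\mathcal N(0,1)$ is a scalar and $\lambda\in(0,1)$.
- **(P2) Dropout with jitter, as in DREAM.** $Z=\gamma\,\rho\circ(\mathbf 1+\eta)\circ\tau$, where $\eta$ is uniform on $[-b,b]^d$, $b\in(0,1/2]$ and $\lambda\in(0,1]$.
- **(P3) Single-coordinate dropout.** $Z=2^{-G}\xi\,\tau(s)e_s$, where $s$ is uniform, $\xi\sim\mathcal N(0,1)$, and $\mathbb P(G=n)=1/((n+1)(n+2))$ for $n\ge0$.

All auxiliary variables are independent.

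**Algorithm 2.1 (Dropout ensemble MCMC).** One step consists of the following.

1. With probability $1/2$, leave the ensemble unchanged and end the step.
2. Draw distinct $j,k,l$ uniformly and put $\tau=x_k-x_l$.
3. Draw $Z$ from (P1), (P2) or (P3), the type being fixed in advance.
4. Replace $x_j$ by $x_j+Z$ with probability $\min\{1,e^{f(x_j)-f(x_j+Z)}\}$.

A step costs at most one new evaluation of $f$. Exchanging $k$ and $l$ reverses $Z$, so the transition operator $P$ is self-adjoint on $L^2(\Pi)$. Line 1 makes it positive semidefinite.

For a random increment $Z$ and a function $\varphi$ on $\mathbb R^d$, put

$$\mathcal E_Z(\varphi)=\frac12\,\mathbb E\int\big(\varphi(x+Z)-\varphi(x)\big)^2\min\{\pi(x),\pi(x+Z)\}\,dx .$$

This form is unchanged if $Z$ is multiplied by a sign. For a function $\varphi$ of the ensemble, let $\mathcal E_{jkl}(\varphi)$ be the expectation over $x_{-j}$ of $\mathcal E_Z(\varphi(\cdot,x_{-j}))$, with $\tau=x_k-x_l$. The Dirichlet form of the algorithm is

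$$\mathcal E(\varphi):=\langle\varphi,(I-P)\varphi\rangle=\frac1{2J}\sum_{j=1}^J\operatorname{avg}_{k,l}\mathcal E_{jkl}(\varphi).\tag{2.3}$$

### 2.3. Related literature

#### 2.3.1. Ensemble samplers

Ensemble directions go back to Gilks, Roberts and George [7], and were developed by ter Braak [18] and by Goodman and Weare [8]. Crossover comes from differential evolution [16] and was brought to MCMC by Vrugt and coauthors [19]. It is the same operation as dropout on the deviations, and we do not claim it as new.

The affine invariant Langevin sampler of Garbuno-Inigo, Nüsken and Reich [6] is ergodic for $J\ge d+2$. Tan and Chen [17] recently proved geometric ergodicity in that regime. Smaller ensembles can be used by blending the ensemble covariance with a fixed matrix [11]. We know of no earlier mixing bound for $J\le d$ when all directions come from the current ensemble.

#### 2.3.2. Dropout and other gradient-free methods

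Pidstrigach and Reich [13] used dropout as a heuristic in Bayesian logistic regression. The analysis in [12] and the randomization in [21] concern optimization.

For strongly log-concave targets, tuned random walk Metropolis needs $\tilde O(\kappa d)$ steps [1]. The Gibbs sampler attains this order with a coordinate-wise condition number [2]. Pozza and Zanella [14] analyze updates on random subspaces whose law does not depend on the state. We do not improve the general complexity of gradient-free sampling. Our subject is the rate of the ensemble samplers themselves.

#### 2.3.3. Proof techniques

Bounding a variance by duality and Bochner's identity is Hörmander's $L^2$ method. Barthe and Cordero-Erausquin [4] combined it with decompositions of the identity, and Kook and Vempala [10] used a dual argument for hit-and-run. Our Lemma B.2 is an $L^2$ counterpart of the overlap arguments in [1]. Weak Poincaré inequalities are due to Röckner and Wang [15].

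The new steps are the comparison of the masked Metropolis form with (2.2), and the use of Hardy's inequality to handle collapsed coordinates.

## 3. Analysis of dropout ensemble MCMC

The upper bound has two parts. We first represent a function as the divergence of a vector field, and show that this field remains square integrable after division by the ensemble spread. We then show that the Dirichlet form controls divergences of such fields. The lower bound follows in Section 3.4.

### 3.1. Assumptions

**Assumption 3.1.** The potential $f$ is smooth. After some positive rescaling of the individual coordinates, there are $0<\mu\le L$ such that:

1. *Bounded Hessian.* $-LI\preceq\nabla^2f\preceq LI$.
2. *Poincaré inequality.* $\operatorname{Var}_\pi\varphi\le\mu^{-1}\|\nabla\varphi\|^2$ for all $\varphi\in H^1(\pi)$.

We write $\kappa=L/\mu$.

**Remarks.** (1) Algorithm 2.1 commutes with coordinate rescalings. We may therefore work in the coordinates of the assumption, although the algorithm does not know them.

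(2) The Poincaré inequality holds if $f$ is $\mu$-strongly convex. With a smaller constant, it also holds for bounded perturbations of such a potential.

### 3.2. Control of ensemble collapse

Let $\mathcal L=\sum_j\nabla_j^*\nabla_j$. For a set $B$ of four member indices, define the spread $\sigma_B\in\mathbb R^d$ by

$$\sigma_B(s)^2=\sum_{k<l,\ k,l\in B}\big(x_k(s)-x_l(s)\big)^2 .$$

It has no positive lower bound. However, $\sigma_B(s)$ vanishes only on a subspace of codimension three, and this is enough.

**Proposition 3.2.** *Let $\Psi\in C_c^\infty(\mathbb R^{Jd})$ and $v_j=\nabla_j\Psi$. Put $m_j^2=\|\nabla v_j\|^2+L\|v_j\|^2$, where the gradient is taken in all $Jd$ variables. Then, for every $j$ and $B$,*

$$\sum_{i=1}^Jm_i^2\le3\kappa\|\mathcal L\Psi\|^2,\qquad \|v_j/\sigma_B\|^2\le4m_j^2 .\tag{3.1}$$

*Proof.* The measure $\Pi$ satisfies the Poincaré inequality with the same constant as $\pi$. Hence

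$$\|\nabla\Psi\|^2=\langle\Psi-\mathbb E\Psi,\mathcal L\Psi\rangle\le\mu^{-1/2}\|\nabla\Psi\|\,\|\mathcal L\Psi\|,$$

so $L\|\nabla\Psi\|^2\le\kappa\|\mathcal L\Psi\|^2$. Identity (B.1) for $\Pi$ gives $\|\nabla^2\Psi\|^2\le\|\mathcal L\Psi\|^2+L\|\nabla\Psi\|^2$. Since $\kappa\ge1$, the first inequality follows.

Fix $s$ and put $w=v_j(s)$. Let $z$ be the projection of $(x_k(s))_{k\in B}\in\mathbb R^4$ onto the three-dimensional space $\mathbf 1^\perp$. Then $\sigma_B(s)^2=4|z|^2$. Hardy's inequality in $\mathbb R^3$ reads $\int g^2/|z|^2\le4\int|\nabla g|^2$. Apply it in the variable $z$ to $g=w\sqrt\Pi$, and integrate over the other variables. With $\partial_{k,s}=\partial/\partial x_k(s)$, this gives

$$\|w/\sigma_B(s)\|^2\le\sum_{k\in B}\big\|\partial_{k,s}w-\tfrac12w\,\partial_sf(x_k)\big\|^2\le4\sum_{k\in B}\|\partial_{k,s}w\|^2+4L\|w\|^2 .$$

The last step uses (B.2). Summing over $s$ proves the second inequality. ∎

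Updating $x_j$ requires a set $B$ that does not contain $j$. This is the origin of the condition $J\ge5$.

### 3.3. Convergence to the target distribution

The next estimate concerns one member, with the others frozen. Put

$$\Lambda(r)=\begin{cases}C\gamma^{-2}e^{C\gamma^2r}&\text{for (P1) and (P2)},\\ Cd\log^2(2+r)&\text{for (P3)}.\end{cases}$$

**Proposition 3.3.** *Let $r\ge d$. Suppose that $\tau$ has no zero entry and $L|\tau|^2\le r$. For bounded $\varphi$ and $V\in C_c^\infty(\mathbb R^d;\mathbb R^d)$,*

$$\langle\varphi,\nabla^*V\rangle^2\le\Lambda(r)\,\mathcal E_Z(\varphi)\,\big(\|\nabla V\|^2+L\|V\|^2+\|V/\tau\|^2\big).\tag{3.2}$$

The proof is in Appendix A.1. Without a mask, no such bound holds for fields transverse to $\tau$. With it, each direction $e_s$ is available at the price $1/|\tau(s)|$, which Proposition 3.2 controls. This leads to the main theorem.

**Theorem 3.4.** *Let Assumption 3.1 hold and let $J\ge5$. Let $\nu_n$ be the law of the ensemble after $n$ steps of Algorithm 2.1, and suppose $\nu_0\le M\Pi$. For $\varepsilon\in(0,1/2]$, put*

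$$D=d+\log^2(J\kappa M/\varepsilon).$$

*Then $\chi^2(\nu_n\,|\,\Pi)\le\varepsilon^2$ whenever*

$$n\ge CJ\kappa\,\Lambda(C\kappa D)\log(M/\varepsilon).\tag{3.3}$$

*In particular, it suffices to take*

- *$n\ge CJ\kappa^2D\log(M/\varepsilon)$ for (P1) or (P2) with $\gamma^2=1/(\kappa D)$;*
- *$n\ge CJ\kappa d\log^2(\kappa D)\log(M/\varepsilon)$ for (P3).*

**Remarks.** (1) The theorem concerns the whole ensemble. It produces $J$ nearly independent samples, at a cost per sample that depends on $J$ only through a logarithm.

(2) DREAM uses the step $\beta/\sqrt{d^*}$, where $d^*$ is the number of retained coordinates. It also adds a small noise $\rho\circ\zeta$ and mixes in other moves. Appendix A.1 shows that (3.3) still holds, with $\gamma=\beta/\sqrt d$. Here the parameters are frozen, and members are selected as in Algorithm 2.1. For fixed $\beta$, $\kappa$, $J$, $M$ and $\varepsilon$, the cost is $O(d)$.

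The theorem rests on a weak Poincaré inequality. Its error term comes only from unusually large differences, and collapsed coordinates contribute nothing to it.

**Lemma 3.5.** *Let Assumption 3.1 hold and let $J\ge5$. For every $D\ge d$ and every bounded $\varphi$ on $\mathbb R^{Jd}$,*

$$\operatorname{Var}_\Pi\varphi\le CJ\kappa\Big(\Lambda(C\kappa D)\,\mathcal E(\varphi)+e^{-\sqrt D}\|\varphi\|_\infty^2\Big).\tag{3.4}$$

*Proof.* Take $\Psi$, $v_j$ and $m_j$ as in Proposition 3.2, and write $\tau_{kl}=x_k-x_l$. Fix $j$ and a four-element set $B\not\ni j$. Almost everywhere,

$$v_j=\sum_{k<l,\ k,l\in B}V_{kl},\qquad V_{kl}(s)=\frac{\tau_{kl}(s)^2}{\sigma_B(s)^2}\,v_j(s).$$

The weights lie in $[0,1]$ and do not depend on $x_j$. Also $|V_{kl}/\tau_{kl}|\le|v_j/\sigma_B|$. By (3.1) and (B.1),

$$\|\nabla_jV_{kl}\|^2+L\|V_{kl}\|^2+\|V_{kl}/\tau_{kl}\|^2\le5m_j^2,\qquad\|\nabla_j^*V_{kl}\|\le m_j .$$

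The function $|\tau_{kl}|$ is $\sqrt2$-Lipschitz, and its mean is at most $\sqrt{2d/\mu}$. By the concentration bound in Appendix B, the event $\{L|\tau_{kl}|^2>C\kappa D\}$ has probability at most $3e^{-\sqrt D}$ for a suitable absolute $C$. This event depends only on $x_{-j}$.

Outside the event, apply (3.2) in the variable $x_j$ and integrate over $x_{-j}$. On the event, use Cauchy–Schwarz directly. With $\Lambda=\Lambda(C\kappa D)$, we obtain

$$|\langle\varphi,\nabla_j^*V_{kl}\rangle|\le Cm_j\big(\Lambda\,\mathcal E_{jkl}(\varphi)+e^{-\sqrt D}\|\varphi\|_\infty^2\big)^{1/2}.$$

Sum over the six pairs and average over $B$. Every pair not containing $j$ occurs equally often, so Jensen's inequality gives

$$|\langle\varphi,\nabla_j^*v_j\rangle|\le Cm_j\big(\Lambda\operatorname{avg}_{k,l}\mathcal E_{jkl}(\varphi)+e^{-\sqrt D}\|\varphi\|_\infty^2\big)^{1/2}.$$

Now sum over $j$, and use Cauchy–Schwarz, (2.3) and (3.1):

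$$\langle\varphi,\mathcal L\Psi\rangle^2\le CJ\kappa\big(\Lambda\,\mathcal E(\varphi)+e^{-\sqrt D}\|\varphi\|_\infty^2\big)\|\mathcal L\Psi\|^2 .$$

The space $C_c^\infty$ is a core for $\mathcal L$, whose kernel consists of the constants. The functions $\mathcal L\Psi$ are therefore dense in the mean-zero subspace of $L^2(\Pi)$, and (3.4) follows. ∎

*Proof of Theorem 3.4.* The densities $h_n=d\nu_n/d\Pi=P^nh_0$ satisfy $0\le h_n\le M$. Apply Lemma 3.5 with a large constant multiple of $D$, so that the error term is at most $\varepsilon^2/2$. Then

$$\operatorname{Var}h_n\le R\,\mathcal E(h_n)+\varepsilon^2/2,\qquad R=CJ\kappa\Lambda(C\kappa D)\ge1 .$$

Since $0\preceq P\preceq I$,

$$\operatorname{Var}h_n-\operatorname{Var}h_{n+1}=\langle h_n,(I-P^2)h_n\rangle\ge\mathcal E(h_n).$$

Thus $\operatorname{Var}h_{n+1}\le(1-1/R)\operatorname{Var}h_n+\varepsilon^2/(2R)$. As $\operatorname{Var}h_0\le M$, induction gives

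$$\chi^2(\nu_n\,|\,\Pi)=\operatorname{Var}h_n\le Me^{-n/R}+\varepsilon^2/2 .$$

This is at most $\varepsilon^2$ for $n\ge3R\log(M/\varepsilon)$. ∎

### 3.4. Lower bound on the mixing time

We now show that the factor $\kappa^2d$ is necessary for dense masks. Consider any increment of the form

$$Z=g\,\rho\circ(\mathbf 1+\eta)\circ\tau,\tag{3.5}$$

where $\eta$ is uniform on $[-b,b]^d$ and $b\in[0,1/2]$. The scalar $g$ has a symmetric conditional law, which may depend on $\rho$, $\eta$, $x_{-j}$ and the target, but not on $x_j$. Both (P1) and (P2) have this form, after inserting a random sign in the latter.

**Proposition 3.6.** *Fix $J\ge5$ and $\lambda\in(0,1)$. There is $c=c(J,\lambda)>0$ with the following property. For every $\kappa\ge1$ and $d\ge4J\kappa$, there are a Gaussian target with $I\preceq\nabla^2f\preceq\kappa I$ and an initial law $\nu_0\le2\Pi$ such that every sampler (3.5) satisfies*

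$$\|\nu_n-\Pi\|_{\rm TV}\ge1/4\qquad\text{for all }n\le c\kappa^2d .$$

The proof is in Appendix A.2. For fixed $J$ and $\lambda$, in this range of $d$, the worst-case mixing time from a 2-warm start is therefore $\Theta(\kappa^2d)$ at the best step size.

The two factors of $\kappa$ have different causes. Strongly correlated pairs of coordinates force short steps. Slow directions spread over many narrow coordinates then take many steps to explore. Hird and Livingstone [9] observed the related fact that scaling by marginal variances can worsen the conditioning.

## 4. Conclusion

Dropout removes the subspace property of ensemble MCMC at a cost linear in the dimension, and five members suffice. At a fixed dropout rate the worst-case cost is of order $\kappa^2d$. Single-coordinate masks reduce it to $\tilde O(\kappa d)$ without tuning.

The analysis does not cover $J=3$ or $4$, or the adaptation phase of DREAM. For a cold start, where $\log M$ is of order $d$, our bounds remain polynomial but are no longer linear in $d$.

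## References

[1] C. Andrieu, A. Lee, S. Power and A. Q. Wang, *Explicit convergence bounds for Metropolis Markov chains: isoperimetry, spectral gaps and profiles*, Ann. Appl. Probab., 34 (2024).

[2] F. Ascolani, H. Lavenant and G. Zanella, *Entropy contraction of the Gibbs sampler under log-concavity*, arXiv:2410.00858.

[3] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.

[4] F. Barthe and D. Cordero-Erausquin, *Invariances in variance estimates*, Proc. Lond. Math. Soc., 106 (2013).

[5] M. Gromov and V. D. Milman, *A topological application of the isoperimetric inequality*, Amer. J. Math., 105 (1983).

[6] A. Garbuno-Inigo, N. Nüsken and S. Reich, *Affine invariant interacting Langevin dynamics for Bayesian inference*, SIAM J. Appl. Dyn. Syst., 19 (2020).

[7] W. R. Gilks, G. O. Roberts and E. I. George, *Adaptive direction sampling*, The Statistician, 43 (1994).

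[8] J. Goodman and J. Weare, *Ensemble samplers with affine invariance*, Commun. Appl. Math. Comput. Sci., 5 (2010).

[9] M. Hird and S. Livingstone, *Quantifying the effectiveness of linear preconditioning in Markov chain Monte Carlo*, J. Mach. Learn. Res., 26 (2025).

[10] Y. Kook and S. S. Vempala, *Spectral gaps of hit-and-run and coordinate hit-and-run*, preprint, 2026.

[11] B. Leimkuhler, C. Matthews and J. Weare, *Ensemble preconditioning for Markov chain Monte Carlo simulation*, Stat. Comput., 28 (2018).

[12] S. Liu, S. Reich and X. T. Tong, *Dropout ensemble Kalman inversion for high dimensional inverse problems*, arXiv:2308.16784.

[13] J. Pidstrigach and S. Reich, *Affine-invariant ensemble transform methods for logistic regression*, Found. Comput. Math., 23 (2023).

[14] F. Pozza and G. Zanella, *Zeroth-order parallel sampling*, arXiv:2601.19722.

[15] M. Röckner and F.-Y. Wang, *Weak Poincaré inequalities and $L^2$-convergence rates of Markov semigroups*, J. Funct. Anal., 185 (2001).

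[16] R. Storn and K. Price, *Differential evolution: a simple and efficient heuristic for global optimization over continuous spaces*, J. Global Optim., 11 (1997).

[17] H. Y. Tan and Y. Chen, *Geometric ergodicity of affine invariant ensemble Langevin and its discrete time variants*, arXiv:2609.03326.

[18] C. J. F. ter Braak, *A Markov chain Monte Carlo version of the genetic algorithm Differential Evolution*, Stat. Comput., 16 (2006).

[19] J. A. Vrugt, C. J. F. ter Braak, C. G. H. Diks, B. A. Robinson, J. M. Hyman and D. Higdon, *Accelerating Markov chain Monte Carlo simulation by differential evolution with self-adaptive randomized subspace sampling*, Int. J. Nonlinear Sci. Numer. Simul., 10 (2009).

[20] J. A. Vrugt, *Markov chain Monte Carlo simulation using the DREAM software package*, Environ. Model. Softw., 75 (2016).

[21] *Ensemble Kalman optimisation: breaking the subspace property by randomisation*, arXiv:2612.13136.

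## Appendix A. Missing proofs

### A.1. Proof of Proposition 3.3

For (P1) and (P2), put $\omega=\gamma^2r$. Then $L\gamma^2|\tau|^2\le\omega$ and $d+\gamma^{-2}\le\gamma^{-2}e^\omega$. Polynomial factors in $\omega$ are absorbed into $e^{C\omega}$.

**Proposal (P1).** Let $U=\rho\circ\tau$ and define

$$\mathcal A\psi=\nabla^*(\bar C\nabla\psi)=\mathbb E_\rho\nabla^*(U\partial_U\psi),\qquad Q(\psi)=\mathbb E_\pi[\nabla\psi^{\mathsf T}\bar C\nabla\psi]=\mathbb E_\rho\|\partial_U\psi\|^2 .$$

Take $\psi\in C_c^\infty$. For $U\ne0$, apply (B.4) with $h=\gamma$ and $w=\partial_U\psi$. Averaging over $\rho$ by Cauchy–Schwarz gives

$$\langle\varphi,\mathcal A\psi\rangle^2\le Ce^{C\omega}\mathcal E_Z(\varphi)\big(\mathbb E_\rho\|\partial_U^2\psi\|^2+\gamma^{-2}Q(\psi)\big).\tag{A.1}$$

We next bound the second derivative. Put $S=\operatorname{diag}(\tau)\nabla^2\psi\operatorname{diag}(\tau)$, $\tilde\rho=\rho-\lambda\mathbf 1$ and $\alpha=\lambda(1-\lambda)$. Then $\partial_U^2\psi=\rho^{\mathsf T}S\rho$ has mean $\operatorname{tr}(\bar C\nabla^2\psi)$, and its centred part is

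$$2\lambda\tilde\rho^{\mathsf T}S\mathbf 1+\big(\tilde\rho^{\mathsf T}S\tilde\rho-\alpha\operatorname{tr}S\big).$$

The first term has variance $4\lambda^2\alpha|S\mathbf 1|^2$. By independence, the second has variance

$$\operatorname{Var}(\tilde\rho(1)^2)\sum_sS_{ss}^2+2\alpha^2\sum_{s\ne t}S_{st}^2\le\alpha|S|^2 .$$

On the other hand, (2.2) gives

$$T:=\operatorname{tr}\big((\bar C\nabla^2\psi)^2\big)=\alpha^2|S|^2+2\alpha\lambda^2|S\mathbf 1|^2+\lambda^4(\mathbf 1^{\mathsf T}S\mathbf 1)^2 .$$

Consequently, at every point,

$$\mathbb E_\rho(\partial_U^2\psi)^2\le\big(\operatorname{tr}(\bar C\nabla^2\psi)\big)^2+2T/\alpha .$$

Note that $L\operatorname{tr}\bar C\le r$. Identity (B.1), applied to $\bar C\nabla\psi$, yields

$$\mathbb E_\pi T\le\|\mathcal A\psi\|^2+rQ(\psi).$$

Also $\operatorname{tr}(\bar C\nabla^2\psi)=-\mathcal A\psi+\nabla f^{\mathsf T}\bar C\nabla\psi$. Let $U_1,\dots,U_d$ be the columns of $\bar C^{1/2}$. Cauchy–Schwarz and (B.2) give

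$$\|\nabla f^{\mathsf T}\bar C\nabla\psi\|^2\le\sum_{p,q}\|\partial_{U_p}f\,\partial_{U_q}\psi\|^2\le2rQ(\psi)+4\,\mathbb E_\pi T .$$

Thus $\mathbb E_\rho\|\partial_U^2\psi\|^2\le C(\|\mathcal A\psi\|^2+rQ(\psi))$, and (A.1) becomes

$$\langle\varphi,\mathcal A\psi\rangle^2\le Ce^{C\omega}\mathcal E_Z(\varphi)\big(\|\mathcal A\psi\|^2+\gamma^{-2}Q(\psi)\big).\tag{A.2}$$

The matrix $\bar C$ is positive definite, so $C_c^\infty$ is a core for $\mathcal A$, and (A.2) extends to its domain. Choose $\psi=(I+\gamma^2\mathcal A)^{-1}\varphi$ and put

$$K=\gamma^2\langle\varphi,\mathcal A\psi\rangle=\|\varphi-\psi\|^2+\gamma^2Q(\psi).$$

Multiplying (A.2) by $\gamma^4$ gives $K^2\le Ce^{C\omega}\mathcal E_Z(\varphi)K$. By (2.2), $Q(\psi)\ge\alpha\|\tau\circ\nabla\psi\|^2$. Hence

$$\|\varphi-\psi\|^2+\gamma^2\|\tau\circ\nabla\psi\|^2\le Ce^{C\omega}\mathcal E_Z(\varphi).$$

Finally, integration by parts gives

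$$|\langle\varphi,\nabla^*V\rangle|\le\|\varphi-\psi\|\,\|\nabla^*V\|+\|\tau\circ\nabla\psi\|\,\|V/\tau\| .$$

Together with (B.1), this proves (3.2).

**Proposal (P2).** Fix $\rho\ne0$, and let $E$ be the span of the retained coordinates. Let $Z_\rho$ be the increment given $\rho$, multiplied by an independent random sign. Then $L|Z_\rho|^2\le4\omega$. Let $W$ be the sum of four independent copies of $Z_\rho$. Two applications of Lemma B.3 give

$$\mathcal E_W\le Ce^{C\omega}\mathcal E_{Z_\rho}.$$

Given the four signs, the retained coordinates of $W$ are independent. Each equals a constant plus $\gamma b\tau(s)$ times a sum of four uniform variables on $[-1,1]$. The density of this sum is $C^2$, is positive inside its support, and vanishes cubically at the endpoints. Its Fisher information is therefore finite. Fisher information is convex under mixtures, so in the notation of Lemma B.2,

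$$\mathcal I(v)\le C\gamma^{-2}|v/\tau|^2,\qquad v\in E .$$

Apply Lemma B.2 to $\rho\circ V$. By (B.1), $\|\nabla^*(\rho\circ V)\|^2\le\|\nabla V\|^2+L\|V\|^2$. Summing (B.2) over components and coordinate directions gives

$$\|(\rho\circ V)\cdot\nabla f\|^2\le\mathbb E_\pi\big[|V|^2|\nabla f|^2\big]\le2dL\|V\|^2+4\|\nabla V\|^2 .$$

Therefore

$$\langle\varphi,\nabla^*(\rho\circ V)\rangle^2\le Ce^{C\omega}\mathcal E_{Z_\rho}(\varphi)\big(\|\nabla V\|^2+dL\|V\|^2+\gamma^{-2}\|V/\tau\|^2\big).\tag{A.3}$$

Since $V=\lambda^{-1}\mathbb E_\rho[\rho\circ V]$, averaging over $\rho$ proves (3.2).

**The additional features of DREAM.** Let the step be $\beta/\sqrt{d^*}$, and add $\rho\circ\zeta$ to the increment. Here $\zeta$ is independent and symmetric, with $L\,\mathbb E|\zeta|^2\le1/2$ in the coordinates of Assumption 3.1. Put $\gamma=\beta/\sqrt d$ and consider the event

$$F=\{d^*\ge\lambda d/2,\ L|\zeta|^2\le1\}.$$

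On $F$, the step lies between $\gamma$ and $\gamma\sqrt{2/\lambda}$, and $L|Z|^2\le C(1+\omega)$. Conditioning on $\zeta$ only changes the constant shifts in $W$. Hence (A.3) holds conditionally on every $(\rho,\zeta)\in F$.

By symmetry, $\mathbb E[1_F\rho(s)]=\mathbb E[1_Fd^*]/d\ge\lambda/4$, with the same value for all $s$. Averaging over $F$ gives (3.2) again.

If this move is selected with probability $p$ among other $\Pi$-reversible moves, the Dirichlet form is at least $p$ times (2.3). The bound (3.3) then grows by at most a factor $1/p$.

**Proposal (P3).** For each $s$, let $n_s$ be the least $n\ge0$ with $4^{-n}L\tau(s)^2\le1$, and put $h_s=2^{-n_s}|\tau(s)|$. Then

$$Lh_s^2\le1,\qquad h_s^{-2}\le\tau(s)^{-2}+4L,\qquad n_s\le1+\log_4r .$$

Inequality (B.4), with $U=e_s$, $h=h_s$ and $w=V(s)$, gives

$$\langle\varphi,\nabla^*(V(s)e_s)\rangle^2\le C\,\mathcal E_{h_s\xi e_s}(\varphi)\big(\|\partial_sV(s)\|^2+L\|V(s)\|^2+\|V(s)/\tau(s)\|^2\big).$$

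The pair $(s,n_s)$ is selected with probability at least $1/(Cd\log^2(2+r))$. Hence

$$\sum_s\mathcal E_{h_s\xi e_s}\le Cd\log^2(2+r)\,\mathcal E_Z .$$

Cauchy–Schwarz in $s$ proves (3.2). ∎

### A.2. Proof of Proposition 3.6

In this proof, constants depend on $J$ and $\lambda$. We first construct the target and then a function that relaxes slowly.

**The target.** Let $q=\lfloor d/(2J)\rfloor\ge\kappa$. Take $J$ disjoint groups of $q$ coordinates, with normalized indicator vectors $w_1,\dots,w_J$. On these $Jq$ coordinates, use the centred Gaussian with precision matrix

$$\kappa I-(\kappa-1)\sum_iw_iw_i^{\mathsf T}.$$

The variables $w_i\cdot x$ are independent standard Gaussians. Each single coordinate has variance at most $1/\kappa+1/q\le2/\kappa$.

From the remaining coordinates, form $\lfloor d/4\rfloor$ independent pairs $(s,t)$, each with potential

$$\tfrac14\big(x(s)+x(t)\big)^2+\tfrac\kappa4\big(x(s)-x(t)\big)^2 .$$

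Each of these coordinates has variance at least $1/2$. Make any leftover coordinates standard Gaussian. Then $I\preceq\nabla^2f\preceq\kappa I$.

**A slow function.** Let $\Delta(X)=\det(w_i\cdot x_j)_{i,j\le J}$. Let $\varphi$ be $\Delta/t_0$ truncated to $[-1,1]$, with $t_0=t_0(J)$ so small that $\|\varphi\|^2\ge3/4$. Exchanging two members changes the sign of $\varphi$, so its mean is zero.

Cofactor expansion gives $\Delta=a_j\cdot x_j$, where $a_j=\sum_i\operatorname{cof}_{ij}w_i$. This vector depends only on $x_{-j}$ and is orthogonal to every other member, hence to $\tau$. Write $m=\rho\circ(\mathbf 1+\eta)$. The move (3.5) changes $\Delta$ by $gR$, where

$$R=a_j\cdot(m\circ\tau)=a_j\cdot\big((m-\lambda\mathbf 1)\circ\tau\big).$$

The entries of $m-\lambda\mathbf 1$ are independent, centred and bounded. On the $i$th group, $a_j(s)^2=\operatorname{cof}_{ij}^2/q$ and $\mathbb E\tau(s)^4\le C\kappa^{-2}$. The cofactors have bounded fourth moments. Thus

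$$\mathbb ER^2\le C\sum_s\mathbb E\big[a_j(s)^2\tau(s)^2\big]\le C/\kappa .$$

Next put $H=(m\circ\tau)^{\mathsf T}\nabla^2f\,(m\circ\tau)$. A pair $(s,t)$ contributes at least $\kappa/32$ to $H$ if $\rho(s)=1$, $\rho(t)=0$ and $|\tau(s)|\ge1/2$. These events are independent across pairs, and their probabilities are bounded below. A Chernoff bound gives $c_1>0$ with

$$\mathbb P(H<c_1\kappa d)\le e^{-c_1d}.$$

For the Gaussian target,

$$\int\min\{\pi(x),\pi(x+Z)\}\,dx\le\int\sqrt{\pi(x)\pi(x+Z)}\,dx=e^{-g^2H/8}.$$

None of $g$, $R$ and $H$ depends on $x_j$. Using $g^2e^{-g^2H/8}\le3/H$ and $\kappa\le d$, we obtain

$$\mathcal E(\varphi)\le\mathbb E\Big[\min\{4,g^2R^2/t_0^2\}\,e^{-g^2H/8}\Big]\le4e^{-c_1d}+\frac{3\,\mathbb ER^2}{t_0^2c_1\kappa d}\le\frac C{\kappa^2d}.$$

Take $\nu_0=(1+\varphi)\Pi$. Since $1-t^n\le n(1-t)$ on $[0,1]$,

$$\int\varphi\,d\nu_n=\langle\varphi,P^n\varphi\rangle\ge\|\varphi\|^2-n\,\mathcal E(\varphi)\ge\tfrac12$$

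for $n\le c\kappa^2d$. As $|\varphi|\le1$ and $\int\varphi\,d\Pi=0$, the total variation distance is at least $1/4$. ∎

## Appendix B. Some results on Dirichlet forms

We use three standard facts [3, Sections 3.2, 4.3 and 4.4].

- The Poincaré inequality passes to product measures with the same constant.
- It implies $\mathbb P(F\ge\mathbb EF+t)\le3e^{-ct\sqrt\mu}$ for every 1-Lipschitz $F$, with an absolute $c>0$ [5].
- For a constant positive definite matrix $A$, the operator $\nabla^*(A\nabla)$ is essentially self-adjoint on $C_c^\infty$.

**Lemma B.1.** *For smooth compactly supported $V$ and $w$, and a constant vector $U$,*

$$\|\nabla^*V\|^2=\mathbb E_\pi\big[\operatorname{tr}((\nabla V)^2)+V^{\mathsf T}\nabla^2f\,V\big]\le\|\nabla V\|^2+L\|V\|^2,\tag{B.1}$$

$$\|w\,\partial_Uf\|^2\le2L|U|^2\|w\|^2+4\|\partial_Uw\|^2 .\tag{B.2}$$

*Proof.* The identity in (B.1) follows by integrating by parts, using $\partial_s\partial_t^*-\partial_t^*\partial_s=\partial_s\partial_tf$. Another integration by parts gives

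$$\|w\partial_Uf\|^2=\mathbb E_\pi\big[w^2\partial_U^2f+2w\,\partial_Uw\,\partial_Uf\big]\le L|U|^2\|w\|^2+\tfrac12\|w\partial_Uf\|^2+2\|\partial_Uw\|^2 .$$

Rearranging proves (B.2). ∎

**Lemma B.2 (Smoothing).** *Let $W$ be a symmetric random vector in a subspace $E$, with $L\,\mathbb E|W|^2\le\omega$. Suppose its density $p$ on $E$ is Gaussian, or is $C^1$ with compact support. Put $\mathcal I(v)=\mathbb E(v\cdot\nabla\log p(W))^2$. For bounded $\varphi$ and $V\in C_c^\infty(\mathbb R^d;E)$,*

$$\langle\varphi,\nabla^*V\rangle^2\le Ce^\omega\mathcal E_W(\varphi)\big(\|\nabla^*V\|^2+\|V\cdot\nabla f\|^2+\mathbb E_\pi\mathcal I(V)\big).\tag{B.3}$$

*In particular, if $\xi\sim\mathcal N(0,1)$, $Lh^2|U|^2\le\omega$ and $w\in C_c^\infty$, then*

$$\langle\varphi,\nabla^*(wU)\rangle^2\le Ce^{C\omega}\mathcal E_{h\xi U}(\varphi)\big(\|\partial_Uw\|^2+h^{-2}\|w\|^2\big).\tag{B.4}$$

*Proof.* Put $a(x,y)=\pi(y)/(\pi(x)+\pi(y))$ and $A(x)=\mathbb E\,a(x,x+W)$. The Hessian bound shows that one of $f(x\pm W)$ is at most $f(x)+L|W|^2/2$. By symmetry and Jensen's inequality,

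$$A(x)\ge\tfrac14\mathbb Ee^{-L|W|^2/2}\ge\tfrac14e^{-\omega/2}.$$

Let $K_x$ be the probability measure on $x+E$ with density $p(y-x)a(x,y)/A(x)$. Define

$$\psi(x)=\int\varphi\,dK_x,\qquad\Gamma(x)=\int\big(\varphi(y)-\varphi(x)\big)^2K_x(dy).$$

Then $|\varphi-\psi|^2\le\Gamma$. Since $\pi(x)a(x,y)\le\min\{\pi(x),\pi(y)\}$, we also have

$$\mathbb E_\pi\Gamma\le8e^{\omega/2}\mathcal E_W(\varphi).$$

On each translate of $E$, the function $\psi$ is $C^1$. Differentiation under the integral gives, for $v\in E$,

$$\partial_v\psi(x)=\int\big(\varphi(y)-\psi(x)\big)\Big[-v\cdot\nabla\log p(y-x)+\big(1-a(x,y)\big)\,v\cdot\nabla f(x)\Big]K_x(dy).$$

The variance of $\varphi$ under $K_x$ is at most $\Gamma(x)$. Hence

$$|\partial_v\psi(x)|\le\Gamma(x)^{1/2}\Big(\big(\mathcal I(v)/A(x)\big)^{1/2}+|v\cdot\nabla f(x)|\Big).$$

Integration by parts along $E$ gives

$$\langle\varphi,\nabla^*V\rangle=\langle\varphi-\psi,\nabla^*V\rangle+\mathbb E_\pi\partial_V\psi .$$

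Cauchy–Schwarz now proves (B.3).

For (B.4), take $E=\mathbb RU$ and $V=wU$. Then $\mathcal I(V)=w^2/h^2$ and $\nabla^*V=-\partial_Uw+w\partial_Uf$. The terms containing $w\partial_Uf$ are bounded by (B.2). ∎

**Lemma B.3 (Doubling).** *If $Z,Z'$ are independent and identically distributed, with $L|Z|^2\le\omega$ almost surely, then $\mathcal E_{Z+Z'}\le8e^{\omega/2}\mathcal E_Z$.*

*Proof.* Put $x'=x+Z+Z'$. The Hessian bound gives

$$f(x+Z)+f(x+Z')\le f(x)+f(x')+\omega .$$

Thus at least one $y\in\{x+Z,x+Z'\}$ satisfies $\pi(y)\ge e^{-\omega/2}\min\{\pi(x),\pi(x')\}$. Write $\Phi(x,y)=(\varphi(x)-\varphi(y))^2\min\{\pi(x),\pi(y)\}$. It follows that

$$\Phi(x,x')\le2e^{\omega/2}\sum_{y\in\{x+Z,\,x+Z'\}}\big(\Phi(x,y)+\Phi(y,x')\big).$$

Integrate over $x$ and take expectations. The left side gives $2\mathcal E_{Z+Z'}(\varphi)$. By translation invariance of Lebesgue measure, each of the four terms in the sum gives $2\mathcal E_Z(\varphi)$. ∎
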